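# Strassen's theorem without moments in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the pairs of laws on $\mathbb R^d$ that admit a martingale representation, with no moment assumption. Extended-valued convex functions decide whether the martingale identity can hold with probability arbitrarily close to one. The exact problem needs more. For $d\ge2$ it is complete analytic, so no Borel family of tests decides it, even under moment conditions just short of a first moment. We give two exact criteria: one with an auxiliary sequence of weights, and one by a transfinite hierarchy whose first level is a convex order. We also determine the terminal laws for which ordinary convex order suffices, completely in the plane and for a large class in every dimension.

## 1. Introduction

Write $\mu(f)=\int f\,d\mu$. Let $|\alpha|$ be the mass of a measure $\alpha$, $\bar p$ the barycenter of a law $p$, and $B_R$ the closed ball of radius $R$ about $0$.

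For laws $\mu,\nu$ on $\mathbb R^d$, write $\mu\preceq\nu$ if there are $X\sim\mu$, $Y\sim\nu$ and a $\sigma$-algebra $\mathcal G$ with
$$\mathbb E[\,|Y|\mid\mathcal G]<\infty,\qquad \mathbb E[Y\mid\mathcal G]=X\quad\text{a.s.}$$
If $\nu$ is integrable or lives on an orthant, one may take $\mathcal G=\sigma(X)$.

Write $\mu\le_{\rm cx}\nu$ if $\mu(\varphi)\le\nu(\varphi)$ for all convex $\varphi:\mathbb R^d\to[0,\infty)$, infinite integrals being allowed. By monotone convergence this is the order used in [CW, CHW].

### Previous results

Strassen [S] proved that $\preceq$ and $\le_{\rm cx}$ coincide for integrable laws. Elton and Hill [EH] showed that this fails without moments in higher dimensions, for a weaker version of the order.

The best results I know without moments are due to Côté, Hu and Wang [CHW]. They prove the equivalence when $d=1$, and when every nonzero linear projection of $\nu$ has undefined mean. They also give a planar counterexample to it. No criterion for general pairs in dimension $d\ge2$ is given there.

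### New results

A *move* is a law $p=\sum_{j=0}^d\lambda_j\delta_{y_j}$. We parametrize moves by the locally compact space $\mathcal S=\Delta_d\times(\mathbb R^d)^{d+1}$, where $\Delta_d$ is the simplex. For $f,g\in C_b(\mathbb R^d)$ put
$$H_{f,g}(p)=f(\bar p)-\mu(f)+p(g)-\nu(g).$$
Let $\mathcal A_0$ be the set of $F\in C_b(\mathcal S)$ that lie below some $H_{f,g}$. For a countable ordinal $\xi>0$, let $\mathcal A_\xi$ be the set of locally uniform limits of uniformly bounded sequences from $\bigcup_{\zeta<\xi}\mathcal A_\zeta$. These sets form an increasing family of convex cones. Write
$$\mu\le_\xi\nu\quad\text{if}\quad 1\notin\mathcal A_\xi .$$
In financial terms, $\xi$ rounds of limits of zero-cost positions produce no sure gain.

**Theorem A (exact criteria).** *For arbitrary laws $\mu,\nu$ on $\mathbb R^d$, the following are equivalent.*

*(a) $\mu\preceq\nu$.*

*(b) There is a probability vector $(\rho_n)_{n\ge1}$ such that, for all $N$, all reals $c_1,\dots,c_N$ and all Borel convex $\varphi_n:B_n\to[0,\infty)$,*
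$$\sum_{n\le N}\rho_nc_n\le\int\max_{|x|\le n\le N}\bigl(c_n-\varphi_n(x)\bigr)_+\,\mu(dx)+\int\max_{|y|\le n\le N}\varphi_n(y)\,\nu(dy),$$
*where an empty maximum is $0$.*

*(c) $\mu\le_\xi\nu$ for every countable ordinal $\xi$.*

The next theorem identifies the first level of the hierarchy. Let $m(\mu,\nu)$ be the supremum of
$$\mathbb P\bigl(\mathbb E[\,|Y|\mid\mathcal G]<\infty,\ \mathbb E[Y\mid\mathcal G]=X\bigr)$$
over $X\sim\mu$, $Y\sim\nu$ and $\mathcal G\supset\sigma(X)$.

**Theorem B (what convex functions decide).** *With $\varphi$ ranging over Borel convex functions $\mathbb R^d\to[0,\infty]$,*
$$1-m(\mu,\nu)=\max_\varphi\,\bigl[\mu(\varphi\wedge1)-\nu(\varphi)\bigr].$$
*Moreover, the following are equivalent: $m(\mu,\nu)=1$; $\mu(\varphi)\le\nu(\varphi)$ for all such $\varphi$; $\mu\le_1\nu$.*

One might hope to remove the existential quantifier in (b), or to stop (c) at some level. Both are impossible.

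**Theorem C (no test criterion exists).** *Let $\Phi\ge0$ be nondecreasing with $\Phi(t)=o(t)$ as $t\to\infty$. There is a continuous map $L\mapsto(\mu_L,\nu_L)$ from subsets of $\mathbb Q$ to pairs of laws on $\{0,1,2,\dots\}^2$ such that*
$$\mu_L\preceq\nu_L\iff L\text{ is not well-ordered}.$$
*Both laws integrate $\Phi(|y|)$, and they differ only in the position of one atom. The equivalence persists if both are convolved with the same law on $B_{1/4}$, for instance to give them smooth densities.*

*Consequently, for every $d\ge2$:*

1. *The set $\{(\mu,\nu):\mu\preceq\nu\}$ is complete analytic, hence not Borel.*
2. *There is no standard Borel space $\mathcal T$ and Borel set $\mathcal B$ such that $\mu\preceq\nu$ holds exactly when $(\mu,\nu,t)\in\mathcal B$ for all $t\in\mathcal T$.*
3. *For every countable ordinal $\xi$, some pair satisfies $\mu\le_\xi\nu$ but not $\mu\preceq\nu$.*

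It remains to ask when the classical statement survives. Call $\nu$ a *Strassen law* if $\mu\le_{\rm cx}\nu$ implies $\mu\preceq\nu$ for every $\mu$. Define the convex cones
$$K(\nu)=\Bigl\{w:\int(w\cdot y)_+\,\nu(dy)<\infty\Bigr\},\qquad C(\nu)=\{v:\ w\cdot v\le0\ \text{ for all }w\in K(\nu)\}.$$
We call $C(\nu)$ the *tail cone*. With $V=\operatorname{span}K(\nu)$, it is the sum of $V^\perp$ and the pointed cone $C(\nu)\cap V$. Let $\operatorname{Ext}(\nu)$ be the set of unit vectors on the extreme rays of $C(\nu)\cap V$. Consider the condition

> $(*)$ For every face $G$ of $C(\nu)$, almost every conditional law of $\nu$ on the translates of $\operatorname{span}G$ has tail cone $G$.

**Theorem D (when convex order suffices).**

1. *Every Strassen law satisfies $(*)$.*
2. *If $\operatorname{Ext}(\nu)$ is at most countable, then $(*)$ implies that $\nu$ is a Strassen law. In particular, $(*)$ characterizes the Strassen laws in the plane.*
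3. *If $\operatorname{Ext}(\nu)$ has positive one-dimensional Hausdorff measure, then $\nu$ is not a Strassen law.*
4. *Suppose $C(\nu)$ has nonempty interior and $\nu$ lives on a translate of $C(\nu)$. Then $\mu\le_{\rm cx}\nu$ if and only if $\mu*\delta_v\preceq\nu$ for every $v\in\operatorname{int}C(\nu)$.*

Condition $(*)$ holds trivially if $C(\nu)=\{0\}$, if $C(\nu)=\mathbb R^d$, or if $d=1$. So part 2 contains Strassen's theorem and both equivalences of [CHW]. It also covers every law with independent coordinates and all linear images of such laws (Section 7).

Theorem D does not decide whether $(*)$ suffices when $\operatorname{Ext}(\nu)$ is uncountable and of zero length, which requires $d\ge3$. Theorems A and B have no exceptions.

**Borrowed ideas.** Removing half of the remaining mass at each step is the scheme of [CHW]. Finding barriers through equality in Jensen's inequality is standard in martingale transport [BJ, DT]. The representation step in the proof of (c)⇒(a) is a special case of a theorem of Delbaen [D], and we include a direct proof.

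## 2. Plans

A *plan* is a finite measure $\Lambda$ on $\mathcal S$. Its *source* is $\int\delta_{\bar p}\,\Lambda(dp)$ and its *target* is $\int p\,\Lambda(dp)$. We extend $\preceq$ to finite measures of equal mass by scaling. Put $\mathcal S_n=\Delta_d\times B_n^{d+1}$.

**Lemma 1.** *We have $\mu\preceq\nu$ if and only if some plan has source $\mu$ and target $\nu$. The relation $\preceq$ is preserved by measurable mixtures of pairs, and it is transitive.*

*Proof.* The map from probability plans to their source and target is continuous. By the Jankov–von Neumann theorem [K, 18.1], it has a universally measurable right inverse on its range. Hence a mixture of pairs that admit plans also admits a plan.

Every integrable law $q$ on $\mathbb R^d$ is a mixture of laws with at most $d+1$ atoms and barycenter $\bar q$ [W, Theorems 2.1 and 3.1]. That is, $(\delta_{\bar q},q)$ admits a plan. If $\mu\preceq\nu$, mix these pairs over the conditional law $q$ of $Y$ given $\mathcal G$. Conversely, given a plan, draw $p\sim\Lambda$ and then $Y\sim p$, and set $X=\bar p$ and $\mathcal G=\sigma(p)$.

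For transitivity, draw a move from the first plan. Replace each of its atoms $y$ by a move drawn from the second plan conditionally on having barycenter $y$. The result is a random finitely supported law whose barycenter and mean measure are as required. ∎

For a plan from $\mu$ to $\nu$ and a Borel convex $\varphi\ge0$, integrating $\varphi(\bar p)\le p(\varphi)$ gives $\mu(\varphi)\le\nu(\varphi)$. The case of equality gives two facts about any affine function $\ell$.

- **(J1)** If $\mu(\ell_+)=\nu(\ell_+)<\infty$, almost no move charges both $\{\ell>0\}$ and $\{\ell<0\}$.
- **(J2)** If $\mu(e^\ell)=\nu(e^\ell)<\infty$, then $\ell$ is constant on the support of almost every move.

A *partial plan* is a plan with source $\le\mu$ and target $\le\nu$. The number $m(\mu,\nu)$ is the supremum of the masses of partial plans. Indeed, the event in its definition belongs to $\mathcal G$, and restricting to it gives a partial plan. Conversely, a partial plan can be completed by coupling the leftover masses arbitrarily.

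## 3. Proofs of Theorems A and B

Consider sequences $F=(F_n)$ with $F_n\in C(\mathcal S_n)$ and only finitely many nonzero terms. Define the sublinear functional
$$\mathcal N(F)=\inf\bigl\{\mu(f)+\nu(g):\ 0\le f,g\in C_b(\mathbb R^d),\ \ F_n(p)\le f(\bar p)+p(g)\text{ on }\mathcal S_n\text{ for all }n\bigr\}.$$
A linear functional dominated by $\mathcal N$ is positive, because $\mathcal N(F)=0$ for $F\le0$. It is therefore given by measures $\Lambda_n$ on $\mathcal S_n$. Testing with $F_n(p)=f(\bar p)+p(g)$ for $n\le N$, and letting $N\to\infty$, shows that $\sum_n\Lambda_n$ is a partial plan.

For $f,g$ as above, the convex envelope of $g$ on $B_n$ is
$$\varphi_n(x)=\min\{p(g):p\in\mathcal S_n,\ \bar p=x\}.$$
It is convex by Carathéodory's theorem and lower semicontinuous by compactness. If $c_n\le f(\bar p)+p(g)$ on $\mathcal S_n$, then
$$0\le\varphi_n\le g,\qquad (c_n-\varphi_n)_+\le f\qquad\text{on }B_n.\tag{1}$$

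### Proof of Theorem A

**(a)⇒(b).** Take a plan $\Lambda$. Let $n(p)$ be the least $n$ with $p\in\mathcal S_n$, and let $\rho$ be the law of $n(p)$. Now integrate the inequality $c_n\le(c_n-\varphi_n(\bar p))_++p(\varphi_n)$, with $n=n(p)$, over $\{n(p)\le N\}$.

**(b)⇒(a).** By (1), condition (b) implies that the functional $(c_n)\mapsto\sum\rho_nc_n$, defined on sequences of constant functions, is dominated by $\mathcal N$. A Hahn–Banach extension gives a partial plan of mass $\sum\rho_n=1$. This is a plan from $\mu$ to $\nu$.

**(a)⇒(c).** A plan satisfies $\Lambda(F)\le0$ on $\mathcal A_0$. By dominated convergence and induction, it does so on every $\mathcal A_\xi$.

**(c)⇒(a).** Let $\mathcal A$ be the union of all the $\mathcal A_\xi$. It is a convex cone that contains the nonpositive functions and no positive constant. Countably many countable ordinals have a countable supremum, so $\mathcal A$ is closed under locally uniform limits of uniformly bounded sequences. Put
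$$\mathcal E(F)=\inf\{a\in\mathbb R:F-a\in\mathcal A\},\qquad F\in C_b(\mathcal S).$$
This functional is sublinear and monotone. It satisfies $\inf F\le\mathcal E(F)\le\sup F$ and $\mathcal E(F+a)=\mathcal E(F)+a$. If $F\ge0$ and $\chi_k\uparrow1$ are compactly supported cutoffs, the closedness of $\mathcal A$ gives $\mathcal E(\chi_kF)\uparrow\mathcal E(F)$.

Let $\mathcal R$ be the set of linear functionals on $C_0(\mathcal S)$ dominated by $\mathcal E$. It is a convex set of subprobability measures, compact and metrizable in the weak-star topology. Hahn–Banach and the cutoffs give
$$\mathcal E(F)=\sup_{\Lambda\in\mathcal R}\Lambda(F)\qquad\text{for }0\le F\in C_b(\mathcal S).\tag{2}$$

For $0<\varepsilon<1$, the set $O_\varepsilon=\{\Lambda\in\mathcal R:|\Lambda|>1-\varepsilon\}$ is convex and open in $\mathcal R$. We claim it is dense. Let $F\in C_0(\mathcal S)$ and $M>2\|F\|_\infty/\varepsilon$. Applying (2) to $F+M$ gives
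$$\mathcal E(F)=\sup_{\Lambda\in\mathcal R}\bigl[\Lambda(F)-M(1-|\Lambda|)\bigr].$$
Outside $O_\varepsilon$ the bracket is at most $\|F\|_\infty-M\varepsilon<\mathcal E(F)$. Hence $\sup_{O_\varepsilon}\Lambda(F)\ge\mathcal E(F)\ge\sup_{\mathcal R}\Lambda(F)$, and density follows by separation.

By Baire's theorem, $\mathcal R$ contains a probability $\Lambda$. Adding constants in (2) shows that $\Lambda\le\mathcal E$ on all of $C_b(\mathcal S)$. Thus $\Lambda(\pm H_{f,g})\le0$ for all $f,g$, so $\Lambda$ is a plan from $\mu$ to $\nu$. ∎

### Proof of Theorem B

Write $m=m(\mu,\nu)$. Integrating $1\le(1-\varphi(\bar p))_++p(\varphi)$ against partial plans gives
$$m\le\mu((1-\varphi)_+)+\nu(\varphi).\tag{3}$$
We construct $\varphi$ attaining equality.

Apply Hahn–Banach at the sequence whose $n$th term is $1$ and whose other terms vanish. This shows that $\mathcal N$ is at most $m$ there. So there are bounded continuous $f_n,g_n\ge0$ with
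$$f_n(\bar p)+p(g_n)\ge1\ \text{ on }\mathcal S_n,\qquad \mu(f_n)+\nu(g_n)\le m+1/n.\tag{4}$$
Let $\varphi_n$ be the convex envelope of $g_n$ on $B_n$, extended by zero.

Any sequence of nonnegative measurable functions has forward convex combinations that converge almost everywhere in $[0,\infty]$ [DS, Lemma A1.1]. Choose $\psi_n\in\operatorname{conv}(\varphi_n,\varphi_{n+1},\dots)$ converging $(\mu+\nu)$-a.e. Each $\psi_n$ is convex on $B_n$. By (1) and (4),
$$\int_{B_n}(1-\psi_n)_+\,d\mu+\int_{B_n}\psi_n\,d\nu\le m+1/n.$$
The function $\varphi=\limsup\psi_n$ is Borel and convex, and Fatou's lemma gives equality in (3). This proves the formula.

If all the convex inequalities hold, the formula gives $m=1$. If $m=1$, apply the formula to $\varphi/k$ and let $k\to\infty$ to get $\mu(\varphi)\le\nu(\varphi)$.

It remains to compare with $\le_1$. By (4), the functions $\min\{1,f_n(\bar p)+p(g_n)\}-m-1/n$ lie in $\mathcal A_0$. They converge boundedly and locally uniformly to $1-m$. So $m<1$ implies $1\in\mathcal A_1$.

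Conversely, suppose $F_n\to1$ with $|F_n|\le M$ and $F_n\le H_{f_n,g_n}$, for some new $f_n,g_n$. The move $(1-t)\delta_y+t\delta_{y+(x-y)/t}$ has barycenter $x$. Letting $t\downarrow0$ gives
$$f_n(x)-\mu(f_n)+g_n(y)-\nu(g_n)\ge-M\qquad\text{for all }x,y.$$
Complete a partial plan $\Lambda$ to a coupling of $\mu$ and $\nu$, and integrate the left side. This gives $0\ge\Lambda(F_n)-M(1-|\Lambda|)$. In the limit $|\Lambda|\le M/(M+1)$, so $m<1$. ∎

## 4. Convex order and shifts along the tail cone

Ordinary convex order amounts to a martingale step followed by a shift.

**Proposition 2.** *We have $\mu\le_{\rm cx}\nu$ if and only if there are $Y\sim\nu$ and $Z$ with $Z-Y\in C(\nu)$ a.s. and $\mu\preceq\operatorname{law}(Z)$.*

*Proof.* Suppose such $Y,Z$ exist, and let $\varphi\ge0$ be finite and convex with $\nu(\varphi)<\infty$. Every subgradient of $\varphi$ lies in $K(\nu)$. Using a subgradient at $Z$ gives $\varphi(Z)\le\varphi(Y)$. Hence $\mu(\varphi)\le\mathbb E\varphi(Z)\le\nu(\varphi)$.

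Conversely, suppose $\mu\le_{\rm cx}\nu$. Let $(w_j)$ be dense in $K(\nu)$ and put $T_kx=((w_j\cdot x)\vee(-k))_{j\le k}$. The images of $\mu$ and $\nu$ under $T_k$ are integrable, and they are ordered by all increasing convex functions. By the submartingale form of Strassen's theorem [SS, Theorem 7.A.2], such laws have a coupling $(A,B)$ with $\mathbb E[B\mid A]\ge A$ coordinatewise.

Draw $X\sim\mu$ given $T_kX=A$, and $Y\sim\nu$ given $T_kY=B$, using independent randomizations. This gives a coupling $\pi$ of $\mu$ and $\nu$ with
$$\int h(x)\bigl[(w_j\cdot y)\vee(-k)-w_j\cdot x\bigr]\,d\pi\ge0\qquad(j\le k,\ 0\le h\in C_c(\mathbb R^d)).$$
Each integrand is continuous and uniformly integrable over all couplings. So these conditions define nonempty compact sets of couplings, decreasing in $k$. Let $(X,Y)$ have a law in their intersection.

For every $j$, the variable $w_j\cdot Y$ is then conditionally integrable given $X$, with conditional mean at least $w_j\cdot X$. Let $P_V$ be the orthogonal projection onto $V=\operatorname{span}K(\nu)$. Then $b=\mathbb E[P_VY\mid X]$ exists, and $w\cdot(X-b)\le0$ for all $w\in K(\nu)$. The variable $Z=P_VY-b+X$ satisfies $\mathbb E[Z\mid X]=X$ and $Z-Y\in C(\nu)$. ∎

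The next lemma turns a shift into a martingale. It cancels the drift on a bounded set with mass borrowed from far away, and passes the resulting debt outward.

**Lemma 3 (absorbing a shift).** *Let $Y\sim\nu$, let $D$ be a closed convex cone, and suppose $Z-Y\in v+D$ a.s. Then $\operatorname{law}(Z)\preceq\nu$ in each of the following cases.*

*(I) $v=0$; every point of $D$ is a finite nonnegative combination of unit vectors $e_1,e_2,\ldots\in D$; and for each $i$, the function $(e_i\cdot y)_+$ has infinite integral under almost every conditional law of $\nu$ on the lines parallel to $e_i$.*

*(II) $D=C(\nu)$, $v\in\operatorname{int}D$, and $\nu(a+D)=1$ for some $a$.*

*Proof.* For an integer $R$, put $U_R=\{\sum_{i\le R}t_ie_i:0\le t_i\le R\}$ in case (I), repeating generators if necessary. Put $U_R=(v+D)\cap B_R$ in case (II). These compact sets increase to $v+D$.

**Step 1: finding distant mass.** Fix $R$, $\varepsilon>0$ and a sufficiently small $\delta\in(0,1)$. We construct:

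- a Borel set $T\subset B_R$ with $\nu(B_R\setminus T)<\varepsilon$;
- a Markov kernel $Q$ with $\nu Q=\nu$;
- a radius $R'$ and measures $\theta_{y,u}$ on $B_{R'}\setminus B_R$, Borel in $(y,u)\in T\times U_R$, such that
$$\theta_{y,u}\le\delta\,Q(y,\cdot),\qquad\int(y'-y)\,\theta_{y,u}(dy')=u.\tag{5}$$

In case (I), $\theta_{y,u}$ will also live on $y+D$. Whenever coefficients must be chosen, we take the choice of least Euclidean norm, which is Borel.

*Case (I).* Let $Q_i(y,\cdot)$ be the conditional law of $\nu$ on $y+\mathbb Re_i$, and put $Q=R^{-1}\sum_{i\le R}Q_i$. Let $\Theta_i(y,\cdot)$ be the restriction of $Q_i(y,\cdot)$ to $\{y'\in B_{R'}:e_i\cdot y'>R\}$. For $y\in B_R$ it lives on $y+\mathbb R_+e_i$, and
$$\int(y'-y)\,\Theta_i(y,dy')=M_i(y)\,e_i .$$
By hypothesis, $M_i(y)\uparrow\infty$ as $R'\to\infty$ for $\nu$-a.e. $y\in B_R$. Take $R'$ large and let $T=\{y\in B_R:M_i(y)\ge R^2/\delta\text{ for }i\le R\}$. For $u=\sum t_ie_i\in U_R$, the measure $\theta_{y,u}=\sum_it_i\Theta_i(y,\cdot)/M_i(y)$ satisfies (5).

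*Case (II).* Take $T=B_R$ and $Q(y,\cdot)=\nu$. Choose $r>0$ and finitely many $u_j\in\operatorname{int}D$ whose convex hull contains $U_R+B_r$. Let $\delta<r/R$.

Consider the vectors $\int y'\,\theta(dy')$, where $\theta\le\delta\nu$ lives on a bounded subset of $\mathbb R^d\setminus B_R$. They form a convex set whose support function is $w\mapsto\delta\int_{|y|>R}(w\cdot y)_+\,d\nu$. This function is nonnegative on $K(\nu)$ and infinite elsewhere. So the closure of the set contains $D$, and the set itself contains $\operatorname{int}D$.

Choose such measures $\theta_j$ with $\int y'\,\theta_j(dy')=u_j$. For $y\in B_R$, the vector $\int(y'-y)\,\theta_j(dy')$ is within $r$ of $u_j$. Comparing support functions, the convex hull of these vectors still contains $U_R$. Let $\theta_{y,u}$ be the corresponding convex combination of the $\theta_j$.

**Step 2: an exchange.** A *state* for $(\mu,\nu,v)$ is a random pair $(x,p)$, with $p$ a finitely supported law, such that
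$$x\sim\mu,\qquad\mathbb Ep=\nu,\qquad u:=x-\bar p\in v+D.$$
Initially $(Z,\delta_Y)$ is a state, with $\mu=\operatorname{law}(Z)$.

Given a state, choose $R$ so that $\mathbb P(u\in U_R,\ p(B_R)=1)>1/2$. Choose $\delta$ as in Step 1. In case (II), also require $v/2+B_{\delta(|a|+R)}\subset D$. By Markov's inequality, the probability that $p$ charges $B_R\setminus T$ is at most $\sqrt\varepsilon$ plus the probability that its smallest atom has mass below $\sqrt\varepsilon$. So for small $\varepsilon$, the event
$$\Gamma=\{u\in U_R,\ p(T)=1\}$$
has probability at least $1/2$. On $\Gamma$ put
$$p^*=\int\bigl[(1-|\theta_{y,u}|)\delta_y+\theta_{y,u}\bigr]\,p(dy).$$
This is a law on $B_{R'}$ with barycenter $\bar p+u=x$. Hence
$$\alpha:=\mathbb E[\delta_x;\Gamma]\ \preceq\ \beta:=\mathbb E[p^*;\Gamma].$$

We now repair the state on $\Gamma^c$. Let $\gamma(dy,dy')=\mathbb E[p(dy)\,\theta_{y,u}(dy');\Gamma]$, with marginals $\gamma_1,\gamma_2$. Then $\beta=\mathbb E[p;\Gamma]-\gamma_1+\gamma_2$. By (5), $\gamma_2=\eta\nu$ for a density $0\le\eta\le\delta$ that vanishes on $B_R$. Since $\mathbb E[p;\Gamma]$ lives on $B_R$, we also have $\gamma_2=\eta\,\mathbb E[p;\Gamma^c]$.

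On $\Gamma^c$, for each atom $y'$ of $p$, draw $y$ from $\gamma(\cdot\mid y')$ and move the fraction $\eta(y')$ of that atom to $y$. The resulting finitely supported law $\tilde p$ satisfies
$$\mathbb E[\tilde p;\Gamma^c]=\mathbb E[p;\Gamma^c]-\gamma_2+\gamma_1=\nu-\beta .$$
The difference between $x$ and the barycenter of $\tilde p$ is
$$u+\sum_{y'}p(\{y'\})\,\eta(y')\,(y'-y).$$
In case (I), each $y'-y$ that contributes lies in $D$. In case (II), it lies in $D+B_{|a|+R}$, and $\eta\le\delta$. In both cases the difference lies in $v/2+D$. Thus, conditionally on $\Gamma^c$, the pair $(x,\tilde p)$ is a state for the normalized measures $\mu-\alpha$, $\nu-\beta$ and the vector $v/2$.

**Step 3: iteration.** Since $\beta$ has bounded support, the hypothesis (I) or (II) passes to the normalized $\nu-\beta$ and to $v/2$. Repeat Step 2, stopping if no mass remains. After $n$ rounds at most $2^{-n}$ of the mass is left. Hence $\operatorname{law}(Z)=\sum\alpha_n$ and $\nu=\sum\beta_n$ with $\alpha_n\preceq\beta_n$. Lemma 1 completes the proof. ∎

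## 5. Proof of Theorem C

### Construction

Let $q_1,q_2,\dots$ be the midpoints of the intervals removed from $[0,1]$ in the construction of the middle-thirds Cantor set. Let $\varepsilon_n$ be their half-lengths. The set $\{q_n\}$ is order-isomorphic to $\mathbb Q$, and we regard $L$ as a subset of it. Note that $q_n+\varepsilon_n\le1$, and that $q_m>q_n$ implies $q_m\ge q_n+\varepsilon_n$.

Choose strictly increasing integers $r_n\ge\max(2^n,2/\varepsilon_n)$ such that $r_nq_n$ is an integer and $\sum\Phi(2r_n)/r_n<\infty$. Put
$$z_n=r_n(1,q_n),\qquad\tau=\sum_nr_n^{-1}\delta_{(0,r_n)},\qquad\sigma_L=\sum_{q_n\in L}r_n^{-1}\delta_{z_n}.$$
With $c_L$ the normalizing constant, define
$$\mu_L=c_L\bigl(\delta_{(1,1)}+\tau+\sigma_L\bigr),\qquad\nu_L=c_L\bigl(\delta_{(0,0)}+\tau+\sigma_L\bigr).$$
These laws have finite $\Phi$-moment. They depend continuously on $L$ in the product topology, even in total variation. Let $\kappa$ be any law on $B_{1/4}$, possibly $\delta_0$.

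### If $L$ is not well-ordered, a plan exists

Choose $n_1<n_2<\cdots$ with $q_{n_1}>q_{n_2}>\cdots$ in $L$. Put $x_0=(1,1)$ and $a_0=1$. For $k\ge1$ put $x_k=z_{n_k}$ and $a_k=r_{n_k}$. The point $x_k$ has first coordinate $a_k$, and the slopes of the $x_k$ decrease. Therefore
$$x_k=\frac{a_k}{a_{k+1}}\,x_{k+1}+\Bigl(1-\frac{a_k}{a_{k+1}}\Bigr)b_k$$
for a point $b_k$ on the positive vertical axis. Give this move the weight $1/a_k$ and sum over $k$:
$$\sum_{k\ge0}a_k^{-1}\delta_{x_k}\ \preceq\ \sum_{k\ge1}a_k^{-1}\delta_{x_k}+\beta,\qquad\beta=\sum_{k\ge0}\bigl(a_k^{-1}-a_{k+1}^{-1}\bigr)\delta_{b_k}.$$
Here $\beta$ is a probability on the positive vertical axis. Since $\tau$ has infinite first moment, Lemma 3(I) on that axis gives $\beta+\tau\preceq\delta_{(0,0)}+\tau$. Hence
$$\delta_{(1,1)}+\tau+\sigma_L\ \preceq\ \beta+\tau+\sigma_L\ \preceq\ \delta_{(0,0)}+\tau+\sigma_L .$$
Translating each move by an independent sample from $\kappa$ gives $\mu_L*\kappa\preceq\nu_L*\kappa$.

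### If $L$ is well-ordered, no plan exists

Suppose there is a plan from $\mu_L*\kappa$ to $\nu_L*\kappa$. Both laws live on disjoint discs of radius $1/4$ about lattice points. Call the disc $D_n=z_n+B_{1/4}$ *sealed* if almost every move either is supported in $D_n$, or gives $D_n$ no mass and has its barycenter outside $D_n$.

We show by transfinite induction along $L$ that $D_n$ is sealed for every $q_n\in L$. Suppose this holds for all $q_m<q_n$ in $L$. Delete the moves supported in those countably many discs. What remains is a plan between the restrictions of the two laws to the other discs. Consider
$$\ell(y)=(q_n+\varepsilon_n)y_1-y_2-1.$$
We have $\ell(z_n)\ge1$. We have $\ell\le-1$ at $(1,1)$, on the nonnegative vertical axis, and at every $z_m$ with $q_m>q_n$. Since $|\nabla\ell|\le\sqrt2$, the function $\ell$ is positive on $D_n$ and negative on every other remaining disc.

The two laws agree on $D_n$, so (J1) applies. Almost every remaining move is supported either in $D_n$ or in $\{\ell<0\}$. Thus $D_n$ is sealed.

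The moves with barycenter in $(1,1)+B_{1/4}$ have positive total weight. By what we proved, almost all of them charge only discs centered on the vertical axis. On those discs $y_1\le1/4$, whereas the barycenter has first coordinate at least $3/4$. This is a contradiction.

### The three consequences

For $d>2$, embed the plane in $\mathbb R^d$. By Lemma 1, the relation $\preceq$ is a continuous image of the Polish space of probability plans, so it is analytic. The subsets of $\mathbb Q$ that are not well-ordered form a complete analytic set. This is the Lusin–Sierpiński theorem; it follows from [K, 27.1] through the Kleene–Brouwer order. This proves statement 1.

A complete analytic set is not coanalytic. A criterion as in statement 2 would define a coanalytic set, so none exists.

For statement 3, give $C(\mathcal S)$ and $C(\mathbb R^d)$ the Polish topology of locally uniform convergence. We claim that
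$$\{(\mu,\nu,F):F\in\mathcal A_\xi(\mu,\nu)\}$$
is analytic for each countable $\xi$. For $\xi=0$ it is the projection of a Borel set of tuples $(\mu,\nu,F,f,g)$. The inductive step uses only countable unions and intersections, the Borel conditions of boundedness and convergence, and a projection over sequences $(F_n)$. This proves the claim.

It follows that $\le_\xi$ is coanalytic. It contains $\preceq$ by Theorem A, and the inclusion is strict because $\preceq$ is not coanalytic. ∎

## 6. Proof of Theorem D

Write $C=C(\nu)$. If $(\nu_u)$ are the conditional laws of $\nu$ on the translates of a subspace $W$, then
$$C(\nu_u)\subset C\cap W\quad\text{for a.e. }u.\tag{6}$$
Indeed, almost surely $K(\nu_u)$ contains $W^\perp$ and a fixed countable dense subset of $K(\nu)$.

For a law $\lambda$, let $\lambda^{v,R}$ be its image under $y\mapsto y+v\mathbf 1_{B_R}(y)$.

**Lemma 4.** *Suppose $\lambda^{v,R}\preceq\lambda$.*

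*(i) If $\lambda(B_R)>0$, then $v\in C(\lambda)$.*

*(ii) If $w\in\overline{K(\lambda)}$ and $w\cdot v=0$, then $\lambda_u^{v,R}\preceq\lambda_u$ for almost every conditional law $\lambda_u$ on the translates of $w^\perp$.*

*Proof.* (i) For $w\in K(\lambda)$, the convex function $\varphi(y)=\log(1+e^{w\cdot y})$ is $\lambda$-integrable. Hence $\int_{B_R}[\varphi(y+v)-\varphi(y)]\,d\lambda\le0$, which forces $w\cdot v\le0$.

(ii) We may assume $\lambda(B_R)>0$. Let $(w_j)$ be dense in $K(\lambda)$, and put
$$\ell_j(y)=w_j\cdot y-R|w_j|,\qquad A=\bigcap_j\{\ell_j\le0\}.$$
By (i), $A$ contains $B_R$ and $B_R+v$. So $\lambda^{v,R}$ and $\lambda$ agree outside $A$ and give $A$ the same mass.

Take a plan between them. By (J1) for each $\ell_j$, almost every move with barycenter in $A$ is supported in $A$. Comparing masses, these moves form a plan from $\lambda^{v,R}|_A$ to $\lambda|_A$.

On $A$ we have $w\cdot y\le R|w|$, and $w\cdot v=0$. So $e^{w\cdot y}$ has the same finite integral under both restrictions. By (J2), almost every one of these moves lies in a translate of $w^\perp$. Use trivial moves outside $A$, and disintegrate the resulting plan with respect to $w\cdot\bar p$. ∎

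### Part 1

Let $\nu$ be a Strassen law and $G$ a face of $C$. Fix $v\in G$ and $R$. By Proposition 2, $\nu^{v,R}\le_{\rm cx}\nu$, so $\nu^{v,R}\preceq\nu$.

Call a subspace $W\supset\operatorname{span}G$ *good* if $\nu_u^{v,R}\preceq\nu_u$ for almost every conditional law $\nu_u$ on its translates. Thus $\mathbb R^d$ is good.

Suppose $W$ is good and $W\ne\operatorname{span}G$. A relative interior point of $G$ cannot be interior to $C\cap W$ in $W$. Otherwise the face $G$ would equal $C\cap W$ and would span $W$. A supporting functional at such a point gives a nonzero $w\in W$ that is nonpositive on $C\cap W$ and vanishes on $G$.

By (6) and the bipolar theorem, $w\in\overline{K(\nu_u)}$ for almost every $u$. Applying Lemma 4(ii) to each such $\nu_u$ shows that $W\cap w^\perp$ is good. After at most $d$ steps, $\operatorname{span}G$ is good.

Now let $v$ run over a countable dense subset of $G$, and $R$ over the integers. Lemma 4(i) gives $G\subset C(\nu_u)$ for almost every conditional law on the translates of $\operatorname{span}G$. The reverse inclusion follows from (6), since $C\cap\operatorname{span}G=G$. ∎

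### Part 2

By Proposition 2 and transitivity, it suffices to prove $\operatorname{law}(Z)\preceq\nu$ whenever $Y\sim\nu$ and $Z-Y\in C$.

Every point of the closed pointed cone $C\cap V$ is a finite nonnegative combination of vectors in $\operatorname{Ext}(\nu)$. For $e\in\operatorname{Ext}(\nu)$, the set $V^\perp+\mathbb R_+e$ is a face of $C$. A law $\lambda$ with $e\in C(\lambda)$ has $e\notin K(\lambda)$. So $(*)$ gives:

> $(\dagger)$ The function $(e\cdot y)_+$ has infinite integral under almost every conditional law of $P_VY$ on the lines parallel to $e$.

Lemma 3(I), with $D=C\cap V$, now gives a plan from $\operatorname{law}(P_VZ)$ to $\operatorname{law}(P_VY)$. This step is trivial if $D=\{0\}$.

Given $Z$, draw a move from this plan conditionally on having barycenter $P_VZ$, and translate it by $Z-P_VZ$. This shows that $\operatorname{law}(Z)\preceq\mu'$ for a law $\mu'$ with the same projection on $V$ as $\nu$.

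Disintegrate $\mu'$ and $\nu$ over this common projection. The subspace $V^\perp$ is a face of $C$, so almost every $\nu_u$ has tail cone $V^\perp$. Lemma 3(II), applied within $V^\perp$ with $D=V^\perp$ and $v=0$, gives $\mu'_u\preceq\nu_u$. By Lemma 1, $\mu'\preceq\nu$, and so $\operatorname{law}(Z)\preceq\nu$. ∎

### Part 3

Suppose $\nu$ is a Strassen law. By part 1, $(\dagger)$ holds for every $e\in\operatorname{Ext}(\nu)$. Choose $R$ with $\mathbb P(|P_VY|\le R)>0$. Then
$$\mathbb E\bigl[\,|P_VY|;\ P_VY\in B_R+\mathbb R_+e\,\bigr]=\infty\qquad\text{for every }e\in\operatorname{Ext}(\nu).\tag{7}$$
If the Borel set $\operatorname{Ext}(\nu)$ has positive length, Frostman's lemma [M, Theorem 8.8] gives a probability $S$ on it that assigns mass at most $cr$ to each ball of radius $r$.

For $y\ne0$, the condition $y\in B_R+\mathbb R_+e$ implies $\bigl|e-y/|y|\bigr|\le2R/|y|$. By Fubini's theorem, the $S$-integral of the left side of (7) is at most $2cR$. This is a contradiction. ∎

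### Part 4

If $\mu\le_{\rm cx}\nu$, take $Z$ from Proposition 2. For $v\in\operatorname{int}C$, Lemma 3(II) gives
$$\mu*\delta_v\preceq\operatorname{law}(Z+v)\preceq\nu.$$
Conversely, let $v\to0$ in $\int\varphi(x+v)\,\mu(dx)\le\nu(\varphi)$ and use Fatou's lemma. ∎

## 7. Examples

**Linear factor models are Strassen laws.** Let $Y=\sum_{j\le k}Z_ja_j$, where the $a_j\in\mathbb R^d$ are fixed and the $Z_j$ are arbitrary independent real variables.

A sum of independent real variables has integrable positive part if and only if each summand does. So the tail cone is generated by the $a_j$ with $\mathbb E(Z_j)_+=\infty$ and the $-a_j$ with $\mathbb E(Z_j)_-=\infty$.

A face $G$ is generated by the generators it contains. Conditioning on $Y$ modulo $\operatorname{span}G$ leaves the corresponding factors independent, with their laws unchanged. Hence $(*)$ holds. By Theorem D(2), convex order is equivalent to martingale representability for every such $Y$.

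**The counterexample of [CHW] is detected by Theorem B.** There $\mu$ and $\nu$ are the laws of $(Z,\mathbf 1_{Z>0})$ and $(Z,\mathbf 1_{Z<0})$, with $Z$ standard Cauchy. The convex set
$$\{0<y_2<1\}\cup\{y_2=1,\ y_1<0\}\cup\{y_2=0,\ y_1>0\}$$
carries $\nu$ and is $\mu$-null. Taking $\varphi=0$ on this set and $\varphi=\infty$ elsewhere gives $m(\mu,\nu)=0$.

**A Pareto pair passes every convex test but has no martingale representation.** Let $\nu$ have density proportional to $(1+y_1+y_2)^{-2-a}$ on $\mathbb R_+^2$, with $0<a\le1$. Let $\mu=\nu*\delta_{(1,0)}$. Here $K(\nu)=-\mathbb R_+^2$ and $C(\nu)=\mathbb R_+^2$.

A Borel convex $\varphi\ge0$ with $\nu(\varphi)<\infty$ is finite on the open quadrant, and its subgradients there lie in $K(\nu)$. So it is coordinatewise nonincreasing there, and $\mu(\varphi)\le\nu(\varphi)$. Thus $m(\mu,\nu)=1$.

By (J2) with $\ell(y)=-y_2$, a plan could use only horizontal moves. On each horizontal line, the conditional laws of $\mu$ and $\nu$ are integrable and have different means. Hence $\mu\not\preceq\nu$. In contrast, Theorem D(4) gives $\nu*\delta_{(1,\varepsilon)}\preceq\nu$ for every $\varepsilon>0$.

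## References

[BJ] M. Beiglböck and N. Juillet, On a problem of optimal transport under marginal martingale constraints, *Ann. Probab.* 44 (2016).

[CHW] B. Côté, L. Hu and R. Wang, Martingale representations without finite or well-defined mean, arXiv:2611.10878 (2026).

[CW] B. Côté and R. Wang, On convex order and supermodular order without finite mean, arXiv:2502.17803.

[D] F. Delbaen, Convex increasing functionals on $C_b(X)$ spaces, arXiv:2209.08140.

[DS] F. Delbaen and W. Schachermayer, A general version of the fundamental theorem of asset pricing, *Math. Ann.* 300 (1994).

[DT] H. De March and N. Touzi, Irreducible convex paving for decomposition of multidimensional martingale transport plans, *Ann. Probab.* 47 (2019).

[EH] J. Elton and T. P. Hill, Fusions of a probability distribution, *Ann. Probab.* 20 (1992).

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

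[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[S] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).

[SS] M. Shaked and J. G. Shanthikumar, *Stochastic Orders*, Springer, 2007.

[W] G. Winkler, Extreme points of moment sets, *Math. Oper. Res.* 13 (1988).
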